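\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Decoherence-assisted transport at all times:\\
validity and breakdown of mean-field theory near quantum criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-level system coupled to the magnetization per spin of a
thermal bath, and bound the largest transition probability it reaches at any
time. The bound holds for all few-body spin baths, at any temperature and
coupling, and at continuous phase transitions. It gives a sharp condition for
the mean-field value to be exact in the thermodynamic limit. Under this
condition we prove the critical behavior reported by Giorgi and Busch for the
XY chain, with finite-size errors. Outside it, we show that a resonant
anisotropic chain at zero temperature exceeds the mean-field value by a finite
amount and can saturate the bound. The transition probability then jumps as a
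function of the field, and may have no thermodynamic limit.
\end{abstract}

\maketitle

An environment destroys quantum coherence, but it can also help an excitation
to move between detuned sites~\cite{plenio,mohseni}. For spin environments, a
standard measure of this help is the largest transition probability $P_{tr}$
attained during the evolution. It has been computed in models where the
coupling is a constant of motion~\cite{sinayskiy,marais}.

Small systems are also sensitive to the criticality of their
surroundings~\cite{quan,wang,rossini}. Giorgi and Busch~\cite{giorgi} joined
the two themes by coupling a two-level system (TLS) to an XY chain, and found
that the field derivative of $P_{tr}$ peaks at the critical point. Their
thermodynamic limit rests on a mean-field replacement, which they compared
with chains of at most 16 spins. Mean-field limits of this kind have since
been proved, in particular by Carollo for open central spin
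systems~\cite{carollo} and by Fantechi and Merkli for reservoirs of
noninteracting units~\cite{fantechi}. These theorems let the bath grow at
fixed time. They give no upper bound on $P_{tr}$, which is a supremum over all
times, including those at which a finite bath absorbs energy and gives it
back. The interchange of the two limits is a recognized
difficulty~\cite{mori}.

Bounds that do not involve time are known for thermal operations, in which
the joint unitary is assumed to conserve the uncoupled energy exactly. There,
coherences are limited by populations~\cite{cwiklinski,lostaglio}, and
reaction yields can be bounded~\cite{halpern}. The Hamiltonian of
Ref.~\cite{giorgi} does not satisfy this assumption.

Here we show that the constraints of thermal operations nevertheless hold for
the renormalized TLS, with an error that is independent of time and
controlled by the free energy of the bath alone. We obtain i) a bound on
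$P_{tr}$ for general baths, with a sharp criterion for the validity of
mean-field theory, ii) a proof of the critical behavior for the XY chain, and
iii) a solution of the anisotropic chain in a regime where mean-field theory
fails.

The total Hamiltonian is $H=H_S+H_B+H_I$, with
\begin{equation}
H_S=\frac{\Delta}{2}\sigma_z+T\sigma_x,\qquad
H_I=-\Gamma|{\uparrow}\rangle\langle{\uparrow}|\otimes m .
\end{equation}
Here $T>0$, $\Gamma\neq0$, $m=M_z/N$ and $M_z=\sum_{l=1}^N\sigma^z_l$. The
bath Hamiltonian is any sum $H_B=\sum_Xh_X$ of terms acting on at most $\ell$
spins each, with $\sum_X\|h_X\|\le NJ$, where $\ell$ and $J$ do not depend on
$N$. The TLS starts in $|{\downarrow}\rangle$ and the bath in its Gibbs state
$\rho_B$, at inverse temperature $0<\beta\le\infty$. If $p(t)$ is the
population of $|{\uparrow}\rangle$, then $P_{tr}=\sup_{t\ge0}p(t)$.

Given a reference magnetization $\bar m\in[-1,1]$, put
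\begin{gather}
\tilde\Delta=\Delta-\Gamma\bar m,\qquad
\Omega=\sqrt{\tilde\Delta^2+4T^2},\nonumber\\
c=\tilde\Delta/\Omega,\qquad s=2T/\Omega,\qquad q=e^{-\beta\Omega}.
\end{gather}
Up to a constant, $H=H_0+V$ with
\begin{equation}
H_0=\Omega|e\rangle\langle e|+H_B,\qquad V=W\otimes\tilde m .
\end{equation}
Here $|g\rangle,|e\rangle$ are the eigenstates of
$\tilde\Delta\sigma_z/2+T\sigma_x$,
$W=-\Gamma|{\uparrow}\rangle\langle{\uparrow}|$ and $\tilde m=m-\bar m$.
Mean-field theory drops $V$ and predicts $P_{tr}=s^2$.

To state our first result, let $F(\xi)$ be the free energy of $H_B-\xi M_z$.
For any $\chi>0$ define
\begin{align}
a&=\sup_\xi\left[F(0)-F(\xi)-N\bar m\xi-N\chi\xi^2/2\right],\label{a}\\
\epsilon^2&=\frac{2\Gamma^2}{N\Omega^2}
\left[1+2\chi\left(a+\mathcal E+\beta^{-1}\ln5N\right)\right],\label{eps}
\end{align}
where $\mathcal E=|\Delta|+2T+2|\Gamma|+\pi^2\ell^3J$, and let
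\begin{align}
\Phi(\lambda,\mu)={}&\frac{s^2}{4}\left(\sqrt{1-\lambda}+\sqrt{1-\mu}\right)^2
\nonumber\\
&+\frac{(1-c)^2}{4}\lambda+\frac{(1+c)^2}{4}\mu .
\end{align}

\emph{i) For every such bath and every $N$,}
\begin{equation}
s^2-2\pi\epsilon\le P_{tr}\le
\max_{0\le\lambda\le1}\Phi(\lambda,q\lambda)+18\epsilon .\label{main}
\end{equation}
\emph{Suppose that $F(\xi)/N$ converges to a function $f$ differentiable at
$0$, and take $\bar m=-f'(0)$. Then $\epsilon\to0$ for a suitable choice of
$\chi$, and $P_{tr}\to s^2$ whenever}
\begin{equation}
3c^2-2c\tanh(\beta\Omega/2)\le1 .\label{crit}
\end{equation}
\emph{For any $c$, $\Omega$, $\beta$ violating Eq.~(\ref{crit}), some bath of
this kind has $\liminf P_{tr}>s^2$.}

Differentiability excludes only a jump of the magnetization. No gap or decay
of correlations is needed. At zero temperature, Eq.~(\ref{crit}) reads
$c\ge-1/3$.

We begin the proof by showing that the interaction stays small forever. With
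$U=e^{-iHt}$, and with $\rho_B$ standing for $\openone\otimes\rho_B$, we claim
that the Hilbert-Schmidt norm obeys
\begin{equation}
\|VU\rho_B^{1/2}\|_2\le\Omega\epsilon\quad\text{for all real }t.\label{small}
\end{equation}
Let $\sigma$ be the bath marginal of $U(\openone/2\otimes\rho_B)U^\dagger$.
The square of the left side is at most
$2\Gamma^2\langle\tilde m^2\rangle_\sigma$. Write
$\mathcal F(\sigma)=\langle H_B\rangle_\sigma-S(\sigma)/\beta$. Subadditivity
of the entropy gives $S(\sigma)\ge S(\rho_B)$. Conservation of $H$ bounds the
energy gained by the bath by $2\|H_S+H_I\|$. Hence
$\mathcal F(\sigma)\le F(0)+|\Delta|+2T+2|\Gamma|$.

For any bath state $\sigma'$, the Gibbs variational principle gives
$\mathcal F(\sigma')-\xi N\langle m\rangle_{\sigma'}\ge F(\xi)$. Using
Eq.~(\ref{a}) with $\xi=\langle\tilde m\rangle_{\sigma'}/\chi$, we find
\begin{equation}
N\langle\tilde m\rangle_{\sigma'}^2/(2\chi)\le\mathcal F(\sigma')-F(0)+a .
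\label{var}
\end{equation}
This controls only the mean of $\tilde m$. To reach its second moment we
measure $m$ weakly, in the manner of the IMS localization formula~\cite{ims}.
For integer $j$, let $g_j(x)=\cos[\pi(\sqrt Nx-j)/2]$ if $|\sqrt Nx-j|\le1$,
and $g_j(x)=0$ otherwise. Since $\sum_jg_j^2=1$, the $g_j(m)$ are Kraus
operators of a measurement with at most $5N$ outcomes. Applied to $\sigma$, it
produces states $\sigma_j$ with probabilities $r_j$. The variance of $m$ in
each $\sigma_j$ is at most $1/N$.

The measurement costs little free energy. Averaged over outcomes it is a
unital channel, so $\sum_jr_jS(\sigma_j)\ge S(\sigma)-\ln5N$. For the energy,
write $h_X=\sum_{|l|\le\ell}h_X^{(l)}$, where $h_X^{(l)}$ changes $M_z$ by
$2l$. Each $h_X^{(l)}$ is a Fourier coefficient of
$e^{i\alpha M_z}h_Xe^{-i\alpha M_z}$ and so has norm at most $\|h_X\|$. The
channel maps it to $h_X^{(l)}\sum_jg_j(m+2l/N)g_j(m)$. The unit vector
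$(g_j(x))_j$ moves with speed $\pi\sqrt N/2$, so the last sum differs from
$1$ by at most $\pi^2l^2/(2N)$. The mean energy therefore changes by at most
$\pi^2\ell^3J$, and
\begin{equation}
\textstyle\sum_jr_j\mathcal F(\sigma_j)\le F(0)+\mathcal E+\beta^{-1}\ln5N .
\end{equation}
Now $\langle\tilde m^2\rangle_\sigma\le
1/N+\sum_jr_j\langle\tilde m\rangle_{\sigma_j}^2$, and Eq.~(\ref{var}) for
each $\sigma_j$ proves Eq.~(\ref{small}).

Since $[H_0,U]=-[V,U]$, it follows that
\begin{equation}
\|[H_0,U]\rho_B^{1/2}\|_2\le2\Omega\epsilon ,\label{comm}
\end{equation}
and the same holds for $U^\dagger$. We use this to derive approximate forms of
the coherence bound of Refs.~\cite{cwiklinski,lostaglio} and of detailed
balance.

For $i,j\in\{g,e\}$, let $X_{ij}=\langle i|U|j\rangle\rho_B^{1/2}$. Put
$\lambda=\|X_{ge}\|_2^2=1-\|X_{ee}\|_2^2$ and
$\mu=\|X_{eg}\|_2^2=1-\|X_{gg}\|_2^2$. Changing basis gives
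$p(t)=\|Y_0+Y_++Y_-\|_2^2$, where
\begin{gather}
Y_0=\tfrac s2(X_{ee}-X_{gg}),\nonumber\\
Y_+=\tfrac{1-c}2X_{ge},\qquad Y_-=-\tfrac{1+c}2X_{eg}
\end{gather}
have norm at most $1$. The blocks of the operator in Eq.~(\ref{comm}) are
$[H_B,X_{ij}]+(E_i-E_j)X_{ij}$, with $E_g=0$ and $E_e=\Omega$. The squares of
the four coefficients above sum to $1$. By the Cauchy-Schwarz inequality, the
residuals $z_n=\|[H_B,Y_n]-n\Omega Y_n\|_2$ thus satisfy
$z_0+z_++z_-\le2\Omega\epsilon$. The map $[H_B,\cdot\,]$ is self-adjoint, so
$|\mathrm{Tr}\,Y_n^\dagger Y_{n'}|\le(z_n+z_{n'})/\Omega$ for $n\ne n'$.
Therefore
\begin{equation}
\Big|p(t)-\sum_n\|Y_n\|_2^2\Big|\le8\epsilon .\label{orth}
\end{equation}
The triangle inequality for $Y_0$ gives $p(t)\le\Phi(\lambda,\mu)+8\epsilon$.

For detailed balance, label the product eigenstates of $H_0$ by $\alpha$. Let
$p_\alpha$ be the Gibbs weight of the bath factor. Put $\pi_\alpha=p_\alpha$
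if the TLS is in $g$, and $\pi_\alpha=qp_\alpha$ if it is in $e$. By
unitarity,
\begin{equation}
\mu-q\lambda=\sum_{\alpha\in e}\sum_{\alpha'}
|U_{\alpha\alpha'}|^2(\pi_{\alpha'}-\pi_\alpha).
\end{equation}
With $y=E_\alpha-E_{\alpha'}$ we have $\pi_{\alpha'}=e^{\beta y}\pi_\alpha$,
and
\begin{equation}
|\pi_{\alpha'}-\pi_\alpha|\le(2|y|/\Omega)(p_\alpha+p_{\alpha'}).
\end{equation}
This is immediate for $|y|\ge\Omega/2$. For smaller $|y|$ the left side is at
most $p_\alpha\beta|y|e^{-\beta\Omega/2}\le2p_\alpha|y|/\Omega$. The case
$\beta=\infty$ follows by continuity. Cauchy-Schwarz and Eq.~(\ref{comm}) for
$U^\dagger$ and $U$ now give
$|\mu-q\lambda|\le4(1+\sqrt2)\epsilon\le10\epsilon$.

One has $\partial_\mu\Phi\le1$ everywhere and $\partial_\mu\Phi\ge-1/2$ for
$\mu\le\lambda$. Thus
$\Phi(\lambda,\mu)\le\Phi(\lambda,q\lambda)+|\mu-q\lambda|$, which proves the
upper bound in Eq.~(\ref{main}). Duhamel's formula and Eq.~(\ref{small}) give
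$\sqrt{p(\pi/\Omega)}\ge s-\pi\epsilon$, which proves the lower one.

We turn to the limit of large $N$. The functions $F/N$ are $1$-Lipschitz, so
they converge locally uniformly, and only $|\xi|\le4/\chi$ matters in
Eq.~(\ref{a}). Differentiability of $f$ then gives
$\limsup_N\chi a/N\to0$ as $\chi\to\infty$. Hence $\epsilon\to0$ if $\chi$
grows slowly enough with $N$. The function $\Phi(\lambda,q\lambda)$ is concave
and equals $s^2$ at $\lambda=0$, where its slope is
\begin{equation}
\tfrac14(1+q)\left[3c^2-2c\tanh(\beta\Omega/2)-1\right].\label{slope}
\end{equation}
Its maximum is therefore $s^2$ exactly when Eq.~(\ref{crit}) holds.

To see that the criterion is sharp, take $H_B=-(\Omega/2)\sum_l\sigma_l^x$, so
that $\bar m=0$, and $\Delta=c\Omega$. Choose $t=\tau\sqrt N+O(1)$ with
$\Omega t$ an odd multiple of $\pi$. The bath spins are independent and
$\langle\sigma^z_l\rangle=0$, so four-point functions of $m$ are $O(N^{-2})$.
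In the interaction picture, the first-order Dyson expansion of
$U\rho_B^{1/2}$ thus has remainder $O(\tau^2)$, uniformly for large $N$. Since
$m$ oscillates only at the frequencies $\pm\Omega$, the first-order terms
vanish as $N\to\infty$ except for the resonant parts of $X_{ge}$ and $X_{eg}$.
Up to $o(1)$, this yields
\begin{equation}
\lambda=\frac{\Gamma^2s^2\tau^2}{4(1+q)}+O(\tau^3),\quad
\|X_{ee}+X_{gg}\|_2=O(\tau^2).
\end{equation}
The parallelogram law and Eq.~(\ref{orth}) give
$p(t)\ge\Phi(\lambda,q\lambda)-O(\tau^4)-o(1)$. If the slope~(\ref{slope}) is
positive, this exceeds $s^2$ for small fixed $\tau$. The proof of i) is
complete.

Let us now specialize to the periodic XY chain, with $0\le\gamma\le1$ and
$h\ge0$,
\begin{equation}
H_B=-\sum_l\Big[\tfrac{1+\gamma}2\sigma^x_l\sigma^x_{l+1}
+\tfrac{1-\gamma}2\sigma^y_l\sigma^y_{l+1}\Big]-hM_z .
\end{equation}
Put $\Lambda_k=[(h-\cos k)^2+\gamma^2\sin^2k]^{1/2}$,
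$\cos\vartheta_k=(h-\cos k)/\Lambda_k$ and
$\sin\vartheta_k=\gamma\sin k/\Lambda_k$. In this normalization the free
energy per spin and the magnetization of the infinite chain
are~\cite{lieb,barouch}
\begin{equation}
f=-\int_0^\pi\!\frac{dk}\pi L_k,\quad
\bar m=\int_0^\pi\!\frac{dk}\pi\tanh(\beta\Lambda_k)\cos\vartheta_k ,
\end{equation}
where $L_k=\beta^{-1}\ln[2\cosh(\beta\Lambda_k)]$.

\emph{ii) Wherever Eq.~(\ref{crit}) holds,}
\begin{equation}
P_{tr}=\frac{4T^2}{4T^2+(\Delta-\Gamma\bar m)^2}
+O\big[(\ln N/N)^{1/3}\big],\label{xy}
\end{equation}
\emph{uniformly in $\gamma$, in bounded $h$ and in bounded $1/\beta$, the
critical point included. For fixed $\gamma>0$ the error is
$O(N^{-1/2}\ln N)$.}

We only have to estimate $a$. After the Jordan-Wigner transformation, $H_B$
differs from the antiperiodic free-fermion Hamiltonian by a boundary term of
norm at most $2$. The free energy of the latter is a midpoint sum for $Nf$,
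with error at most $\pi/2$ because $|\partial_kL_k|\le1$. So $|F-Nf|<4$ at
every field, and
\begin{equation}
a\le8+N\sup_\xi\Big[\int_0^\pi\frac{dk}\pi\mathcal R_k(\xi)
-\frac{\chi\xi^2}2\Big],
\end{equation}
where $\mathcal R_k(\xi)=L_k(h+\xi)-L_k(h)-\xi\,\partial_hL_k(h)$. From
$|\partial_hL_k|\le1$ and $0\le\partial_h^2L_k\le1/\Lambda_k$ we get
\begin{equation}
\mathcal R_k\le\min\Big\{2|\xi|,\ \frac{4\xi^2}{|h-\cos k|},\
\frac{\xi^2}{2\gamma\sin k}\Big\}.
\end{equation}
The set where $|h-\cos k|\le y$ has measure $O(\sqrt y)$, uniformly in $h$.
The first two bounds then make the integral $O(|\xi|^{3/2})$, so that
$a\le8+O(N/\chi^3)$. Choosing $\chi=(N/\ln N)^{1/3}$ proves Eq.~(\ref{xy}).
For $\gamma>0$, use the first bound within $N^{-1/2}$ of $k=0,\pi$ and the
third elsewhere. This gives $a=O(1)$ with $\chi=O(\gamma^{-1}\ln N)$, and
hence the better rate.

For the parameters of Ref.~\cite{giorgi}, $\Delta=2T=0.2$ and $\Gamma=0.05$,
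one has $0.6\le c\le1/\sqrt2$ and $\Omega\ge0.25$. Equation~(\ref{crit}) then
holds for all $h\ge0$, all $\gamma$ and all $\beta\ge3$, which includes the
value $\beta=40$ used there. The limiting probability satisfies
\begin{equation}
\partial_hP_{tr}=C_h\,\partial_h\bar m,\qquad
C_h=8T^2\Gamma\tilde\Delta/\Omega^4 ,
\end{equation}
and inherits the known singularities of $\bar m$ at $\beta=\infty$. For the
isotropic chain, $\partial_h\bar m=2/(\pi\sqrt{1-h^2})$ below $h=1$ and
vanishes above. For $\gamma>0$,
$\partial_h\bar m=-(\pi\gamma)^{-1}\ln|h-1|+O(1)$. Our error bound carries the
latter divergence over to finite chains. If $c>-1/3$ at $h=1$, and
$0<\alpha<1/2$, then
\begin{equation}
\frac{P_{tr}(1+N^{-\alpha})-P_{tr}(1-N^{-\alpha})}{2N^{-\alpha}}
=\frac{\alpha C_1}{\pi\gamma}\ln N+O(1).
\end{equation}

We finally consider a chain that overcompensates the detuning, so that
$c<-1/3$. We take $\beta=\infty$, $\gamma>0$, $N$ even,
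$h>\sqrt{1-\gamma^2}$ and $h\ne1$. In this range the ground state $|0\rangle$
is the Bogoliubov vacuum with antiperiodic momenta~\cite{hoeger,okuyama}. The
coupling creates pairs $(k,-k)$, where $k\in(0,\pi)$ is an odd multiple of
$\pi/N$. Their energy $\omega_k=4\Lambda_k$ increases strictly from
$\omega_0=4|h-1|$ to $\omega_\pi=4(h+1)$. When $\omega_0<\Omega<\omega_\pi$,
define $k_*$ by $\omega_{k_*}=\Omega$ and put
\begin{equation}
K=\left(\frac{\Gamma\gamma s}{4[h-(1-\gamma^2)\cos k_*]}\right)^2 .
\end{equation}
We also need the function
\begin{equation}
G(\eta)=\Phi(1-\eta^2,0)=\tfrac12(1-c)(1+\eta)(1+c\eta).
\end{equation}
It has $G(1)=s^2$, and its maximum lies at $\eta_*=(1-|c|)/(2|c|)<1$.

\emph{iii) If $\Omega<\omega_0$, then $P_{tr}\to s^2$. If
$\omega_0<\Omega<\omega_\pi$, then}
\begin{equation}
\liminf_{N\to\infty}P_{tr}\ge G\big(\max\{\eta_*,e^{-K/2}\}\big)>s^2 ,
\label{liminf}
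\end{equation}
\emph{and, when $k_*/\pi$ is irrational, the bound~(\ref{main}) is
saturated:}
\begin{equation}
\limsup_{N\to\infty}P_{tr}=G(\eta_*)=\frac{(1+|c|)^3}{8|c|}.\label{limsup}
\end{equation}
\emph{If in addition $\Omega<2\omega_0$ and $K<4(3|c|-1)/(1+|c|)$, then
$P_{tr}$ has no limit as $N\to\infty$.}

For the proof, let $b_k^\dagger$ create a pair and let
$n_k=b_k^\dagger b_k$. These are spin-$1/2$ operators that commute for
different $k$. The evolution stays in the space they generate from
$|0\rangle$. There $H_B=\sum_k\omega_kn_k$, after subtracting the ground
energy, and $\tilde m=B+B^\dagger+D$, with
\begin{gather}
B=\sum_ku_kb_k,\qquad D=\sum_kd_kn_k+O(N^{-2}),\nonumber\\
u_k=2\sin\vartheta_k/N,\qquad d_k=-4\cos\vartheta_k/N .
\end{gather}
The $O(N^{-2})$ term is the constant $\langle0|m|0\rangle-\bar m$.

Let $\hat n=\sum_kn_k$. By Cauchy-Schwarz, both $B^\dagger B$ and
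$BB^\dagger$ are at most $(\hat n+1)\sum_ku_k^2$. Also
$\hat n\le H_0/\omega_0$ and $\hat n\le N/2$. Hence
$\|V\psi\|=O(N^{-1/2})\|(H_0+1)\psi\|$. For bounded $E$ and large $N$, this
implies
\begin{equation}
\|(H_0-E)\psi\|\le2\|(H-E)\psi\|+O(N^{-1/2})\|\psi\| .\label{shell}
\end{equation}
Apply this to $U|g,0\rangle$ with $E=0$ and to $U|e,0\rangle$ with
$E=\Omega$. Because of the gap $\omega_0$ we have, up to $O(N^{-1/2})$ and at
all times,
\begin{equation}
U|g,0\rangle=e^{i\theta}|g,0\rangle,\quad
U|e,0\rangle=A|e,0\rangle+|g\rangle|\Xi\rangle ,
\end{equation}
where $A(t)=\langle e,0|U|e,0\rangle$ and $\langle0|\Xi\rangle=0$. To the same
accuracy,
\begin{equation}
p(t)=\tfrac14s^2|A-e^{i\theta}|^2+\tfrac14(1-c)^2(1-|A|^2).
\end{equation}
During any one period $2\pi/\Omega$, the interaction changes these vectors by
$O(N^{-1/2})$, while $H_0$ turns the relative phase of $A$ and $e^{i\theta}$
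through a full circle. Since $A$ is continuous and $A(0)=1$, we conclude that
\begin{equation}
P_{tr}=G\big(\max\{\eta_*,\eta_N\}\big)+O(N^{-1/2}),\label{reduce}
\end{equation}
with $\eta_N=\inf_t|A(t)|$. If $\Omega<\omega_0$, Eq.~(\ref{shell}) forces
$\|\Xi\|\to0$, so $\eta_N\to1$. This is the first claim.

Inside the band we need the spectrum near $\Omega$ on the scale of the level
spacing $\delta=2\pi\omega'_{k_*}/N$. Call a bounded sequence of vectors $v$ a
test sequence if $\|(H-\Omega)v\|=O(1/N)$. Write $\psi\simeq\psi'$ if
$N\langle v|\psi-\psi'\rangle\to0$ for all test sequences. By
Eq.~(\ref{shell}), $\|(H_0-\Omega)v\|=O(N^{-1/2})$. The following vectors are
therefore $\simeq0$:

(a) vectors of norm $o(1/N)$;

(b) vectors of norm $o(N^{-1/2})$ whose $H_0$ energies stay a fixed distance
away from $\Omega$;

(c) two-pair vectors with all components $O(N^{-2})$.

\noindent For (c), note that $\omega_k$ is strictly monotone. The fraction of
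two-pair states within a distance $y$ of $\Omega$ thus vanishes as
$N\to\infty$ and then $y\to0$, and the other components fall under (b).

Introduce the dressed states $\psi_i=|i,0\rangle+\zeta_i$, where
\begin{equation}
\zeta_g=-H_0^{-1}WB^\dagger|g,0\rangle,\ \
\zeta_e=-W_{ee}H_B^{-1}B^\dagger|e,0\rangle .
\end{equation}
Both $\zeta_i$ are one-pair vectors with components $O(1/N)$. Define the real
shifts
\begin{align}
\varepsilon_e&=\langle e,0|WB\zeta_e\rangle,\nonumber\\
\varepsilon_g&=\langle g,0|WB\zeta_g\rangle+W_{gg}d_{k_*}.
\end{align}
The $N\varepsilon_i$ converge, by convergence of Riemann sums. Let $k_N$ be the
allowed momentum nearest to $k_*$, and write $k=k_N+2\pi j/N$. Consider
$Q=\sum_kf_kb_k^\dagger$ with $|f_k|=O[1/(1+|j|)]$. For complex
$w=\Omega+O(1/N)$, we claim that
\begin{align}
(H-w)\psi_e\simeq{}&(\Omega+\varepsilon_e-w)|e,0\rangle
+W_{eg}B^\dagger\psi_g,\label{id1}\\
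(H-w)Q\psi_g\simeq{}&\textstyle\sum_k(\omega_k+\varepsilon_g-w)
f_kb_k^\dagger\psi_g\nonumber\\
&\textstyle+W_{eg}\sum_ku_kf_k|e,0\rangle .\label{id2}
\end{align}
Here $W_{eg}=W_{ge}=-\Gamma s/2$.

Indeed, $(H-\Omega)\psi_e\simeq W_{eg}B^\dagger|g,0\rangle+V\zeta_e$. The
vectors $WD\zeta_e$ and $(\Omega-w)\zeta_e$ are of type (a). The $|g,0\rangle$
part of $WB\zeta_e$ is of type (b). Both $WB^\dagger\zeta_e$ and
$B^\dagger\zeta_g$ are of type (c). This proves Eq.~(\ref{id1}).

For Eq.~(\ref{id2}), use $H\psi_g=V\zeta_g+O(N^{-2})$ to write
\begin{equation}
HQ\psi_g\simeq QV\zeta_g+[H_B,Q]\psi_g+W[B+D,Q]\psi_g .
\end{equation}
The operator $Q$ is bounded on vectors with at most two pairs, and its part
with $|j|>\sqrt N$ has norm $o(1)$ there. The rest of $Q$ adds an energy
$\Omega+o(1)$. By (a) and (b), this gives
$QV\zeta_g\simeq\langle g,0|WB\zeta_g\rangle Q\psi_g$. In the same way,
$[D,Q]=\sum_kd_kf_kb_k^\dagger$ gives
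$W[D,Q]\psi_g\simeq W_{gg}d_{k_*}Q\psi_g$. Lastly,
$[B,Q]=\sum_ku_kf_k(1-2n_k)$ has norm $O(\ln N/N)$, so
$W[B,Q]\psi_g\simeq W_{eg}\sum_ku_kf_k|e,0\rangle$. These terms add up to
Eq.~(\ref{id2}).

Now set $w=\omega_{k_N}+\varepsilon_g+x\delta$ with fixed $x$,
$\mathrm{Im}\,x>0$, and choose $f_k=-W_{eg}u_k/(\omega_k+\varepsilon_g-w)$.
Adding Eqs.~(\ref{id1}) and (\ref{id2}) gives
$(H-w)(\psi_e+Q\psi_g)\simeq Z|e,0\rangle$, where
\begin{equation}
Z=\Omega+\varepsilon_e-w
-\sum_k\frac{W_{eg}^2u_k^2}{\omega_k-\omega_{k_N}-x\delta}.
\end{equation}
The test sequence $v=N^{-1}(H-\bar w)^{-1}|e,0\rangle$ then yields
$Z\langle e,0|(H-w)^{-1}|e,0\rangle\to1$.

To evaluate $Z/\delta$, subtract from the sum its terms with $j\neq0$ taken at
$x=0$. Divided by $\delta$, the subtracted part is a symmetric Riemann sum,
which converges to a real principal value independent of $x$. The remaining
terms, divided by $\delta$, are $O[(1+|j|)^{-2}]$. By dominated convergence
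they sum to $-(W_{eg}u_{k_*}/\delta)^2\pi\cot\pi x$, and
$(2\pi W_{eg}u_{k_*}/\delta)^2=K$. Hence, for a real constant $\varphi_0$ and
along any sequence of sizes on which
$\varphi_N=\varphi_0+N(k_*-k_N)/2\pi$ tends to some $\varphi$,
\begin{equation}
\delta\,\langle e,0|\frac1{H-w}|e,0\rangle\to
R(x)=\frac1{\varphi-x+\frac K{4\pi}\cot\pi x}.\label{bj}
\end{equation}

This is the resolvent of the Bixon-Jortner model, a level coupled to an
equally spaced ladder~\cite{bixon,stey}. It is the Stieltjes transform of a
probability measure $\nu_\varphi$. The measure has one atom $y_n$ in each
interval $(n,n+1)$, of weight
\begin{equation}
w_n=\left[1+K/(4\sin^2\pi y_n)\right]^{-1}.
\end{equation}
By Eq.~(\ref{bj}), the rescaled spectral measure of $|e,0\rangle$ converges
weakly to $\nu_\varphi$. So $|A(2\pi\tau/\delta)|\to|A_\varphi(\tau)|$ for each
$\tau$, where $A_\varphi(\tau)=\sum_nw_ne^{-2\pi iy_n\tau}$, and
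\begin{equation}
\limsup\eta_N\le\inf_\tau|A_\varphi(\tau)| .\label{etaup}
\end{equation}

The Bixon-Jortner amplitude decays exponentially until its first recurrence,
$|A_\varphi(\tau)|=e^{-K\tau/2}$ for $0\le\tau\le1$~\cite{stey}. This follows
by Laplace inversion, because $R(x)$ differs from $(\varphi-x-iK/4\pi)^{-1}$
by $O(|x|^{-2}e^{-2\pi\,\mathrm{Im}\,x})$ at large $\mathrm{Im}\,x$. Since
$\varphi_N$ is bounded, every sequence of sizes has a subsequence to which
Eq.~(\ref{etaup}) applies. Taking $\tau=1$ in it and using Eq.~(\ref{reduce})
proves Eq.~(\ref{liminf}).

If $k_*/\pi$ is irrational, $\varphi_N$ is dense modulo $1$, and integer
shifts of $\varphi$ only translate $\nu_\varphi$. The measure $\nu_0$ is
symmetric and has no atom at the origin. So $A_0$ is real and continuous with
zero time average, which forces $\inf|A_0|=0$. This proves
Eq.~(\ref{limsup}).

The last claim needs a lower bound on $|A(t)|$ at all times, which weak
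convergence does not provide. We show that for $\Omega<2\omega_0$ each atom
comes from a single eigenvalue of $H$. Take
$w=\omega_{k_N}+\varepsilon_g+y_n\delta$. By weak convergence, there are
intervals of width $o(1/N)$ around $w$ whose spectral weight tends to $w_n$.
Suppose that they contained two eigenvalues for infinitely many $N$. We could
then find unit vectors $v\perp|e,0\rangle$ with $\|(H-w)v\|=o(1/N)$. Two-pair
states lie above $\Omega$, so Eq.~(\ref{shell}) gives
$v=\sum_kv_kb_k^\dagger|g,0\rangle+o(1)$. Choose
$f_k=v_k\delta/(\omega_k+\varepsilon_g-w)$, which has the required decay
because $y_n$ is not an integer. Testing Eq.~(\ref{id2}) against $v$ gives
$o(1/N)=\delta[1+o(1)]$, a contradiction. Therefore
\begin{equation}
\liminf\eta_N\ge2\max_nw_n-1 .\label{etalow}
\end{equation}
At $\varphi=1/2$ there is an atom at $1/2$ of weight $4/(4+K)$. The stated
condition on $K$ is equivalent to $(4-K)/(4+K)>\eta_*$. By Eq.~(\ref{reduce}),
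$P_{tr}$ then stays a finite distance below $G(\eta_*)$ along the
corresponding sizes. Together with Eq.~(\ref{limsup}), this completes the
proof of iii).

For $\Omega<2\omega_0$ the two bounds on $\eta_N$ generically meet. For all
but countably many $\varphi$, along any sizes with $\varphi_N\to\varphi$,
\begin{equation}
P_{tr}\to G\big(\max\{\eta_*,\,2\max_nw_n-1\}\big).
\end{equation}
To see this, note that $y_n(\varphi)=n+y_0(\varphi-n)$, where $y_0$ is real
analytic and $y_0'$ is positive and integrable. A finite integer relation
$\sum_nl_ny_n(\varphi)=0$ that held for uncountably many $\varphi$ would hold
identically. Differentiating it and taking the Fourier transform gives
$l_n=0$. Outside a countable set the $y_n$ are thus rationally independent, and
Kronecker's theorem gives $\inf|A_\varphi|=\max\{0,2\max_nw_n-1\}$.

Three consequences of iii) deserve mention. First, if $e^{-K/2}\le\eta_*$,
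then Eqs.~(\ref{liminf}) and (\ref{reduce}) show that $P_{tr}$ converges to
$(1+|c|)^3/(8|c|)$, whatever $k_*$. Second, $K$ does not vanish at the lower
band edge. The limiting values of $P_{tr}$ therefore jump at fields where
$\Omega$ crosses $4|h-1|$, although $\bar m$ is analytic there. The closing of
the gap opens a window of enhanced transport around the critical point. Third,
the enhancement can be large. For $\gamma=1$, $\Delta=2T=0.2$, $\Gamma=1$ and
$h\to1$, where $\bar m=2/\pi$, the mean-field formula gives $0.17$, while
Eq.~(\ref{limsup}) gives $0.96$.

In conclusion, we have bounded the transition probability of a TLS at all
times, for any few-body spin bath whose magnetization is continuous in the
field. Equation~(\ref{crit}) is the exact condition for mean-field theory to
hold for all such baths. Where it is satisfied, the critical behavior of
Ref.~\cite{giorgi} is a property of the full dynamics. Where it is violated, a
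resonant XY chain at zero temperature takes energy from the TLS on times of
order $N$, and this raises the transition probability above its mean-field
value. We have not determined $P_{tr}$ for the chain when Eq.~(\ref{crit})
fails outside the range of iii), for instance at positive temperature or for
$\Omega$ above the pair band. There only the two-sided bound~(\ref{main}) is
established.

\end{document}
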